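\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\underline{M}}
\newcommand{\bS}{\underline{S}}
\newcommand{\bSigma}{\underline{\Sigma}}
\newcommand{\tow}[1]{\xrightarrow{\ #1\ }}

\begin{document}

\title[A short proof of uniform fellow traveling]
{A short proof of uniform fellow traveling for surgery paths in the sphere graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clay, Qing and Rafi proved that forward and backward surgery paths between two
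filling sphere systems lie within Hausdorff distance 2 of each other in the
sphere graph. We give a short proof, which shows that every term of one path
shares a sphere with some term of the other and does not require the systems to
be filling. We record each sphere by the partition of ends that it induces. The
theorem then follows from one lemma about intersections of sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns surgery paths in the sphere graph. Write $\bM$ for the
connected sum of $n$ copies of $S^1\times S^2$ and $M$ for its universal cover.
The sphere graph $\calS$ has a vertex for each system of essential spheres in
$\bM$, and two systems span an edge when one is a subsystem of the other. Its
metric is written $d_\calS$. Handel and Mosher proved that this graph is Gromov
hyperbolic \cite{HM}. Hilion and Horbez gave a second proof, which also shows
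that Hatcher's surgery paths are unparameterized quasi-geodesics \cite{HH}.
Surgery paths with the same endpoints therefore stay close to each other, but
the bound obtained in this way may depend on $n$.

Clay, Qing and Rafi removed this dependence. They showed that, for filling
systems $\bS$ and $\bSigma$, each term of a surgery sequence from $\bS$ to
$\bSigma$ is within distance $2$ of any surgery sequence from $\bSigma$ to $\bS$
\cite[Theorem~1.1]{CQR}. We give a short proof of their theorem, in the following
slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\bS$ and $\bSigma$ be sphere systems, filling or not. Take any surgery
sequences
\[
\bS=\bS_1,\ldots,\bS_m \qquad\text{and}\qquad \bSigma=\bSigma_1,\ldots,\bSigma_\mu
\]
from $\bS$ to $\bSigma$ and from $\bSigma$ to $\bS$, respectively. Then each
$\bS_i$ shares a sphere with some $\bSigma_j$. In particular,
$d_\calS(\bS_i,\bSigma_j)\le 2$.
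\end{theorem}

As in \cite{CQR}, a bound for two sequences with the same direction follows.

\begin{theorem}\label{thm:same}
Any two surgery sequences from $\bS$ to $\bSigma$ are at Hausdorff distance at
most $4$.
\end{theorem}

\begin{proof}
Choose a surgery sequence from $\bSigma$ to $\bS$. By Theorem~\ref{thm:main},
applied in both directions, it is at Hausdorff distance at most $2$ from each of
the given sequences.
\end{proof}

The closest earlier work is \cite{CQR} itself, which contains the only other
proof that we know. That proof attaches a square complex, the Guirardel core
\cite{Gui}, to a pair of sphere systems and shows that a surgery acts on it by a
Rips move. It then follows which portions of each surgered sphere come from
$\bS$ and which from $\bSigma$, in order to identify the core of
$(\bS_i,\bSigma_j)$ with an intersection of two subcomplexes of the original
core. We take from \cite[Sections~5.3 and~6]{CQR} the guiding idea that forward
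and backward surgeries do not interfere until the two sequences meet. We use
none of the results or constructions just listed.

Our language is also well known. Partitions of ends, and arguments with the four
intersections of two crossing sets, come from the theory of ends of groups; see
Stallings \cite{Sta} and Scott--Swarup \cite{SS}. They were applied to spheres
in $\bM$ by Gadgil \cite{Gad}, Gadgil--Pandit \cite{GP} and Iezzi \cite{Iez},
and they detect the squares of the core \cite[Lemma~2.3]{BBC}. Filling in a
rectangular diagram one square at a time is familiar from the combing arguments
of \cite{HM,HH}. For arcs on a surface, the model for Theorem~\ref{thm:main} is
the symmetry of the unicorn paths of Hensel, Przytycki and Webb \cite{HPW}. What
is new here is Lemma~\ref{lem:square} and the deduction of the theorem from it.

\subsection*{Summary of other results}
The proof applies to the surgery sequences of \cite{CQR} and to those of
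\cite{HH}, and representatives may be chosen afresh at every step
(Remark~\ref{rem:conventions}). It also shows that the first term of the backward
sequence that shares a sphere with $\bS_i$ moves monotonically with $i$
(Remark~\ref{rem:monotone}).

\subsection*{Outline of the proof}
A sphere in $M$ divides the ends of $M$ into two sets, its sides. A surgery cuts
a side $X$ into $X\cap Y$ and $X-Y$, where $Y$ is a side of the target system
that crosses $X$. We call such a move a split towards the target
(Section~\ref{sec:surgery}). If two systems are each split towards the other,
then either the two results share a sphere, or each move is also a split towards
the result of the other move (Lemma~\ref{lem:square}). Now let $\bSigma_j$ be the
first backward term that shares a sphere with one of $\bS_1,\ldots,\bS_i$. By the
lemma, all forward moves up to $\bS_i$ are splits towards $\bSigma_{j-1}$. The
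shared sphere is disjoint from $\bSigma_{j-1}$, so none of these moves removes
it.

\section{Sphere systems and partitions of ends}\label{sec:ends}

All spheres are embedded and piecewise smooth. The free group
$\F_n=\pi_1(\bM)$ acts on $M$ by deck transformations.

\begin{definition}\label{def:graph}
A \emph{sphere system} is a non-empty finite union of disjoint spheres in $\bM$,
none of which bounds a ball. Parallel spheres are allowed. Two systems represent
the same vertex of the \emph{sphere graph} $\calS$ if they determine the same set
of isotopy classes of spheres. Two vertices are adjacent if one of these sets
contains the other.
\end{definition}

Two systems \emph{share a sphere} if their sets of isotopy classes intersect. A
shared sphere is itself a subsystem of both, so
\begin{equation}\label{eq:share}
d_\calS(\bS,\bSigma)\le 1 \ \Longrightarrow\
\text{$\bS$ and $\bSigma$ share a sphere} \ \Longrightarrow\
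d_\calS(\bS,\bSigma)\le 2 .
\end{equation}
Two systems are \emph{compatible} if their vertices have disjoint
representatives. Every system is compatible with itself, since it can be pushed
off itself. Following \cite{CQR}, we write $S$ for the preimage of $\bS$ in $M$,
and we apply the same terminology to $S$ as to $\bS$.

\begin{definition}\label{def:sides}
Let $\calE$ be the space of ends of $M$, and write $X^c=\calE-X$. As $M$ is simply
connected, a sphere $s\subset M$ has two complementary components. Their sets of
ends, $X$ and $X^c$, are the \emph{sides} of $s$. A \emph{side of $S$} is a side of
one of its spheres. Two subsets $X,Y\subseteq\calE$ \emph{cross} if all four sets
\[
X\cap Y,\qquad X-Y,\qquad Y-X,\qquad X^c\cap Y^c
\]
are non-empty.
\end{definition}

The collection of sides of $S$ is closed under complements and under translation
by $\F_n$. We need three standard facts; compare \cite{Gad,Iez}.

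\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item If a complementary component of a sphere in $M$ has no ends, then its
closure is a ball.
\item The sides of a system depend only on its vertex in $\calS$. Two systems
share a sphere if and only if they have a common side.
\item If $S$ and $S'$ are compatible, then no side of $S$ crosses a side of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure is compact and $M$ is an increasing union of punctured
$3$--spheres, so the closure embeds in $S^3$. By Alexander's theorem, a sphere in
$S^3$ bounds a ball on each side.

(2) The Hurewicz theorem, Poincar\'e duality and $H^1(M)=0$ give
\[
\pi_2(M)\cong H_2(M)\cong H^1_c(M)\cong C(\calE,\Z)/\text{constants}.
\]
Up to sign, a sphere corresponds to the indicator function of either of its
sides. Thus two unoriented spheres in $M$ are homotopic exactly when they have
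the same sides. By Laudenbach's theorem \cite{Lau}, homotopic essential spheres
in $\bM$ are isotopic.

(3) If $s$ and $s'$ are disjoint, then the component of $M-s$ that misses $s'$
lies in one component of $M-s'$. So a side of $s$ is contained in a side of $s'$.
\end{proof}

\section{Surgery and partitions}\label{sec:surgery}

In this section we recall Hatcher's surgery \cite{Hat} and record its effect on
sides.

\subsection{Surgery sequences}
Systems $S$ and $\Sigma$ are in \emph{normal form} if any two spheres $s\in S$ and
$\sigma\in\Sigma$ are equal, are disjoint, or meet transversely in one circle,
and in the last case neither of the resulting disks of $s$ is isotopic, relative
to its boundary, to a disk of $\sigma$. This is the formulation of
\cite[Section~7.1]{HOP} that is used in \cite{CQR,HH}.

Suppose that $S$ and $\Sigma$ are in normal form. Let $\delta\subset\sigma\in\Sigma$
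be an \emph{innermost disk}, meaning that $\delta\cap S=\partial\delta$. The circle
$\partial\delta$ lies on a sphere $s\in S$ and divides it into disks $d_+$ and
$d_-$. Push the spheres $d_\pm\cup\delta$ slightly, off $S$ and off each other, to
obtain spheres $s_\pm$. Replacing the orbit of $s$ by the orbits of $s_+$ and
$s_-$ gives a sphere system $S'$ that is compatible with $S$. This is a
\emph{surgery towards $\Sigma$}. We use the same phrase for vertices of $\calS$
when it applies to some choice of representatives in normal form.

\begin{definition}\label{def:sequence}
A \emph{surgery sequence from $S$ to $\Sigma$} is a sequence of vertices
$S=S_1,\ldots,S_m$ with $d_\calS(S_m,\Sigma)\le1$, in which consecutive terms are
compatible and every step, except possibly the last, is a surgery towards
$\Sigma$.
\end{definition}

\begin{remark}\label{rem:conventions}
This definition includes both of the usual conventions.

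In \cite[Section~5.1]{CQR} every step is a surgery. It is applied to a pair in
normal form, and it cuts along a whole family of innermost disks parallel to
$\delta$. Consecutive disks of the family, together with an annulus of $s$, bound
a ball. Passing from one disk to the next only pushes the new spheres across this
ball, so the resulting vertex of $\calS$ is the one obtained from $\delta$ alone.

In \cite[Section~2.3]{HH} one performs surgeries, identifying parallel spheres
and restoring normal form each time, until the system is disjoint from $\Sigma$.
One then appends $\Sigma$ as the last term. Such a sequence exists for every pair
of systems \cite[Lemma~2.2]{HH}.
\end{remark}

\subsection{Splits and surgery steps}
The next definition lists everything that we will use about a surgery.

\begin{definition}\label{def:split}
We call $S'$ a \emph{split of $S$ towards $\Sigma$}, and write $S\tow{\Sigma}S'$, if
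there are a side $X$ of $S$ and a side $Y$ of $\Sigma$ that cross, such that:
\begin{enumerate}
\item[(a)] no side of $S$ crosses a side of $S'$;
\item[(b)] $X\cap Y$ and $X-Y$ are sides of $S'$;
\item[(c)] every side of $S$ that is not a side of $S'$ is a translate of $X$ or
of $X^c$.
\end{enumerate}
The pair $(X,Y)$ is a \emph{witness} for the split.
\end{definition}

If $(X,Y)$ is a witness, then so are $(X,Y^c)$ and $(gX,gY)$ for $g\in\F_n$. Every
translate of $X$ or $X^c$ crosses a side of $\Sigma$, so (c) gives:
\begin{equation}\label{eq:survive}
\text{if $S\tow{\Sigma}S'$, any side of $S$ that crosses no side of $\Sigma$ is a
side of $S'$.}
\end{equation}

\begin{lemma}\label{lem:surgery}
If $S'$ is obtained from $S$ by a surgery towards $\Sigma$, then $S\tow{\Sigma}S'$.
\end{lemma}

\begin{proof}
Let $s$, $\sigma$, $\delta$ and $d_\pm$ be as above. Let $X$ be the set of ends of
the component of $M-s$ that contains the interior of $\delta$, and let $Y$ be
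either side of $\sigma$. Since $s\cap\sigma$ is one circle, $s\cup\sigma$ cuts $M$
into four regions, each bounded by a disk of $s$ and a disk of $\sigma$. Their sets
of ends are the four sets in Definition~\ref{def:sides}. A region with no ends
would be a ball by Lemma~\ref{lem:standard}(1). Its two disks would then be
isotopic relative to their boundary, contrary to normal form. So $X$ and $Y$
cross.

The two regions adjacent to $\delta$ are bounded by $d_+\cup\delta$ and
$d_-\cup\delta$, and their sets of ends are $X\cap Y$ and $X-Y$ in some order.
This proves (b). Condition (a) holds because $S$ and $S'$ are compatible, and (c)
holds because only the orbit of $s$ is removed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first compare one forward step with one backward step.

\begin{lemma}\label{lem:square}
Suppose that $S\tow{\Sigma}S'$ and $\Sigma\tow{S}\Sigma'$. If $S'$ and $\Sigma'$ have
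no common side, then $S\tow{\Sigma'}S'$ and $\Sigma\tow{S'}\Sigma'$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove $S\tow{\Sigma'}S'$. Let $(X,Y)$ be a witness for
$S\tow{\Sigma}S'$. It is enough to find a side $Y'$ of $\Sigma'$ that crosses $X$
and satisfies $X\cap Y'=X\cap Y$, for then $(X,Y')$ is the required witness.

If $Y$ is a side of $\Sigma'$, take $Y'=Y$. Otherwise, apply (c) to the split
$\Sigma\tow{S}\Sigma'$. After replacing $Y$ by $Y^c$ if necessary, that split has a
witness of the form $(Y,U)$. Both $U$ and $X$ are sides of $S$, so they do not
cross. After replacing $U$ by $U^c$ if necessary, either $X\subseteq U$ or
$U\subseteq X$.

We claim that $X\subseteq U$ in both cases. Suppose that $U\subseteq X$, and let
$P$ be either of the sets $X\cap Y$ and $X-Y$. Since $U$ crosses $Y$, both $U\cap P$
and $U-P$ are non-empty. So is $U^c\cap P^c$, which contains $X^c$. But $U$ is a
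side of $S$ and $P$ is a side of $S'$, so by (a) they do not cross. Hence $P-U$ is
empty. This holds for both choices of $P$, which proves the claim.

Put $Y'=Y\cap U$, which is a side of $\Sigma'$ by (b). The claim gives
$X\cap Y'=X\cap Y$ and $X-Y'=X-Y$, and these sets are non-empty. The set
$X^c\cap (Y')^c$ is non-empty because it contains $X^c\cap Y^c$. Finally, if $Y'-X$
were empty, then $Y'=X\cap Y$ would be a common side of $S'$ and $\Sigma'$. Thus
$Y'$ crosses $X$.
\end{proof}

We recall the statement to be proved.

\begin{mainagain}
Let $\bS_1,\ldots,\bS_m$ be a surgery sequence from $\bS$ to $\bSigma$, and let
$\bSigma_1,\ldots,\bSigma_\mu$ be one from $\bSigma$ to $\bS$. Then each $\bS_i$
shares a sphere with some $\bSigma_j$. In particular,
$d_\calS(\bS_i,\bSigma_j)\le2$.
\end{mainagain}

\begin{proof}
By \eqref{eq:share} and Lemma~\ref{lem:standard}(2), it suffices to show that
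$S_i$ has a common side with some $\Sigma_j$. For the same reasons, $S_m$ has a
common side with $\Sigma_1$, and $\Sigma_\mu$ has one with $S_1$. So fix $i<m$, and
let $j$ be the least index for which $\Sigma_j$ has a common side with one of
$S_1,\ldots,S_i$. Call this side $Z$, and put $k=\max\{j-1,1\}$.

We claim that
\begin{align}
S_a&\tow{\Sigma_b}S_{a+1} &&\text{for $1\le a<i$ and $1\le b\le k$,}
\label{eq:forward}\\
\Sigma_b&\tow{S_a}\Sigma_{b+1} &&\text{for $1\le a\le i$ and $1\le b<k$.}
\label{eq:backward}
\end{align}
None of these steps is the last of its sequence. So Lemma~\ref{lem:surgery} gives
\eqref{eq:forward} for $b=1$ and \eqref{eq:backward} for $a=1$. If $a<i$ and $b<k$,
then $S_{a+1}$ and $\Sigma_{b+1}$ have no common side, by the minimality of $j$. By
Lemma~\ref{lem:square}, the two statements at $(a,b)$ therefore imply
\eqref{eq:forward} at $(a,b+1)$ and \eqref{eq:backward} at $(a+1,b)$. The claim
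follows by induction on $a+b$.

In particular, every step of $S_1,\ldots,S_i$ is a split towards $\Sigma_k$. The
systems $\Sigma_j$ and $\Sigma_k$ are compatible, so $Z$ crosses no side of
$\Sigma_k$. By \eqref{eq:survive}, once $Z$ is a side of one of $S_1,\ldots,S_i$, it
remains a side of all the later ones. Hence $Z$ is a common side of $S_i$ and
$\Sigma_j$.
\end{proof}

\begin{remark}\label{rem:monotone}
Let $j(i)$ be the least index for which $\bSigma_{j(i)}$ shares a sphere with
$\bS_i$. For $i<m$, the proof shows that $j(i)$ is also the least such index for
all of $\bS_1,\ldots,\bS_i$ taken together. Hence
$j(1)\ge j(2)\ge\cdots\ge j(m)=1$.
\end{remark}

\end{document}
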